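\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[most]{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtcolorbox{takeaway}{colback=white,boxrule=.8pt}
\newtcolorbox{problembox}{sharp corners,colback=white,boxrule=.8pt}

\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\cst}{\mathsf{const}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\JJ}{\mathbb J}
\newcommand{\II}{\mathbb I}
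\newcommand{\N}{\mathbb N}
\newcommand{\sN}{\mathbb N^{\mathsf s}}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\FF}{\mathbf F}

\title[The Syntax is the Initial $\infty$-CwF]{The Syntax of Dependent Type Theory is \\ the Initial $\boldsymbol\infty$-Category with Families \\[.2cm] \small Impredicative Universes and a Proof in 2LTT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When dependent type theory is formalised inside itself, its syntax is usually defined as an initial category with families. In homotopy type theory this notion of model excludes the universe, and Kraus has replaced it by \emph{$\infty$-categories with families ($\infty$-CwF's)} in \emph{two-level type theory} (2LTT). He showed that the set-level syntax is an $\infty$-CwF and conjectured that it is the initial one.

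In this paper, we prove the conjecture in 2LTT with propositional resizing. The result holds for every finite signature of postulates, type formers with $\beta$- and $\eta$-laws, and inductive families, and the lowest universe may be impredicative. This includes the syntax of Altenkirch and Kaposi, Martin-L\"of type theory with univalent universes, and the calculus of constructions with inductive types. Resizing is only needed to prove one sentence of arithmetic.

We first prove initiality in spaces, where the earlier coherence theorems concern predicative theories. We then show that initiality in spaces is witnessed by finite certificates which 2LTT can use.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Is the Syntax Initial?}

A formalisation of type theory in type theory has two tasks. It has to produce an object that deserves to be called syntax, and it has to interpret this object in models, above all in a universe of the host theory. If identity proofs are unique, both tasks are solved by the initial category with families (CwF), which Altenkirch and Kaposi~\cite{AK} define as a quotient inductive-inductive type (QIIT). In homotopy type theory (HoTT)~\cite{HoTT}, the tasks conflict. A universe is not a set, so the sorts of a model should not be truncated. If they are not, the initial model acquires non-trivial loops and stops being syntax~\cite[\S3]{Kra}.

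Kraus~\cite{Kra} addresses this by making substitution coherent in all dimensions. His $\infty$-CwF's are built from semi-Segal types in two-level type theory (2LTT), and he shows that both the syntax and the universe are examples. Whether the syntax keeps its universal property is left open.

\begin{problembox}
\textbf{Initiality Problem}~\cite[\S8]{Kra}\textbf{:} Equip $\infty$-CwF's with base types and type formers. Show in 2LTT that the type of morphisms from the syntax to any such $\infty$-CwF is contractible.
\end{problembox}

In an $\infty$-CwF, a computation rule is only a homotopy that is natural in the context. Nothing relates two ways of normalising the same term. The problem asks us to show that, for syntactic terms, all such relations follow anyway, in every dimension.

We treat a class of finite signatures $\TT$ (Definition~\ref{def:sig}). It allows $\Pi$-, $\Sigma$- and unit types with $\beta$ and $\eta$, inductive families with large elimination, universes of which the lowest may be impredicative, and postulates such as univalence. For each of these signatures, we prove the following.
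\begin{enumerate}[label=(\Alph*)]
\item The syntax is initial among $\infty$-CwF's in spaces (Theorem~\ref{thm:spaces}).
\item There is a true $\Pi^0_2$ sentence $\varphi_\TT$ of arithmetic from which 2LTT derives that the syntax is the initial $\infty$-CwF. Propositional resizing implies $\varphi_\TT$. Hence \emph{2LTT with resizing solves the Initiality Problem} (Theorem~\ref{thm:main}).
\end{enumerate}
Statement (B) needs neither excluded middle, nor choice, nor Whitehead's principle. We have not been able to remove the arithmetical hypothesis altogether.

For (A), we pair each code of the initial model with an equivalent type in a univalent universe, where computation rules can be made strict. An impredicative rule requires an impredicative universe, and spaces have none that contains the booleans. We therefore move the model into a realisability model, over a combinatory algebra so large that no information is lost. For (B), we approximate the syntax by finite diagrams. By (A), each step of the approximation is eventually accounted for by a finite sequence of filling operations, and these can be carried out in any internal model.

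\subsubsection*{Related work}
Inside type theory, the closest result is due to Altenkirch, Kaposi, and Xie~\cite{AKX}. They prove initiality for $\Pi$-types and a base family, among models whose terms form sets and whose types form groupoids. Statement (B) has no bound on the dimension.

Outside type theory, the question is the coherence problem for the $\infty$-type theories of Nguyen and Uemura~\cite{NU}, who solve it for intensional type theory with $\Sigma$- and identity types. Uemura~\cite{Uem22} gives a method based on normalisation and demonstrates it on a simple theory. Petrowitsch~\cite{Pet} has recently proved coherence for HoTT with a predicative hierarchy of univalent universes; see also the independent work of Maruyama~\cite{Mar} on the internal language conjecture. Petrowitsch covers free models and strictly cumulative universes, which we do not treat. We take from \cite{NU,Pet} the plan of mapping the syntax into a strictification of the initial model. Their strictifications rely on the predicative universes of Shulman~\cite{Shu}. To our knowledge, (A) is new for impredicative theories, and (B) is new even for the syntax of~\cite{AK}.

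Bocquet~\cite{Boc} relates coherence to the conservativity of strict equations. Our impredicative host is a variant of Uemura's cubical assemblies~\cite{Uem18}, over a large version of the graph model~\cite{Sco}. The treatment of inductive types is modelled on Swan's identity types~\cite{Swa}, and the last step of (B) is Friedman's translation~\cite{Fri}.

\subsubsection*{Overview of the paper}
Section~\ref{sec:models} adds type formers to $\infty$-CwF's. Section~\ref{sec:host} constructs the impredicative host, which Section~\ref{sec:strict} uses to prove (A). Section~\ref{sec:internal} proves (B), and Section~\ref{sec:open} lists what remains open.

\subsubsection*{Specification of the host type theory}
We use 2LTT as in \cite[\S4.2]{Kra} and \cite{ACKS}, with the theory of the HoTT book as its fibrant layer. Like \cite{Kra}, we assume axiom (A2): towers of (trivial) fibrations have (trivially) fibrant limits. It implies that products of fibrant types over the strict natural numbers $\sN$ are fibrant. Resizing is assumed only where we say so. Arguments about spaces and sets take place in ZFC with finitely many inaccessible cardinals, their number depending on the signature.

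\section{Type Formers for $\boldsymbol\infty$-CwF's}\label{sec:models}

\subsection{Signatures}
As in \cite{KHS}, types carry a level. We fix $N\geq0$ and consider \emph{families} $(\Ty_\ell,\Tm_\ell)_{0\leq\ell\leq N}$. For $N=0$, these are the types and terms of \cite{Kra}.

Rules are written in a logical framework, with the ambient context left implicit. \emph{Sorts} are built from $\Ty_\ell$, $\Tm_\ell\,A$, the unit sort, $\Sigma$, and function sorts $(x:\Tm_\ell\,A)\to G$. They may mention operations that were declared earlier, but they have to be well-formed without the help of declared equations. A \emph{telescope} is an iterated $\Sigma$ of sorts $\Tm_\ell\,A$. The \emph{size} of a sort is given by $|1|=0$, $|\Tm_\ell\,A|=\ell$, $|\Ty_\ell|=\ell+1$, by the maximum in the case of $\Sigma$, and by
\begin{equation}\label{eq:size}
|(x:\Tm_\ell\,A)\to G|=\begin{cases}0&\text{if }|G|=0,\\ \max(\ell,|G|)&\text{otherwise.}\end{cases}
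\end{equation}
The first case is the source of impredicativity.

\begin{definition}[signature]\label{def:sig}
A \emph{signature} $\TT$ is a finite list of items. Each item has a closed sort of parameters, on which all its data may depend and which we suppress. There are three kinds of items.
\begin{enumerate}[label=(\roman*)]
\item A \emph{postulate} declares an operation with values in $\Ty_\ell$ or in a sort $\Tm_\ell\,A$.
\item A \emph{negative type former} is specified by a level $\ell$ and a sort $G$ with $|G|\leq\ell$. It declares $t:\Ty_\ell$ and an equivalence $\inn:G\to\Tm_\ell\,t$. The inverse counts as an operation.
\item An \emph{inductive family} is specified by a level $\ell$, telescopes $I$, $A$, $B\,a$ of size at most $\ell$, and indices $r\,a:I$ and $j\,a\,b:I$ for $a:A$ and $b:B\,a$. It declares $t:I\to\Ty_\ell$ and, writing $X\,i$ for $\Tm_\ell(t\,i)$, a constructor
\[ c(a,w):X(r\,a)\qquad\text{for } a:A,\quad w:(b:B\,a)\to X(j\,a\,b). \]
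It also declares an eliminator for each level $k$. This takes a motive $P:(i:I)\to X\,i\to\Ty_k$ and, writing $Y(i,x)$ for $\Tm_k(P\,i\,x)$, a method
\[ m(a,w,v):Y(r\,a,c(a,w))\qquad\text{for } v:(b:B\,a)\to Y(j\,a\,b,w\,b). \]
It returns $s\,x:Y(i,x)$ for all $i$ and $x:X\,i$, subject to the equation
\begin{equation}\label{eq:beta}
\beta(a,w):\ s(c(a,w))=m(a,w,s\circ w).
\end{equation}
\end{enumerate}
In (iii), we allow any finite number of constructors, each with any finite number of recursive arguments $w$; we display one of each. If $B$ is not the empty telescope, $w$ and $v$ range over terms of the corresponding $\Pi$-types, as in the usual rules for W-types. These $\Pi$-types must have been declared.
\end{definition}

The \emph{syntax} $S$ of $\TT$ is the initial ordinary CwF with these operations, where each $\inn$ is an isomorphism and \eqref{eq:beta} is an equality.

\begin{example}\label{ex:sig}
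Taking $G$ to be $(x:\Tm_j\,A)\to\Tm_k(B\,x)$ gives $\Pi$-types, and the invertibility of $\inn$ is their $\beta$- and $\eta$-law. For $k=0$ we may choose $\ell=0$, as in the calculus of constructions. We get $\Sigma$-types and the unit type in the same way. The sort $G=\Tm_j\,A$ lifts types to higher levels. The sort $G=\Ty_j$ gives a universe $\mathsf U_j:\Ty_{j+1}$, whose decoding $\mathsf{El}$ is the inverse of $\inn$. Identity types, finite sums, natural numbers and W-types are inductive families.

Base types are postulates, as is the uninterpreted pair $(\mathsf U,\mathsf{El})$ of \cite{AK}. So is univalence, in the form that $\Sigma(X:\mathsf U_j).\,\mathsf{El}\,X\simeq A$ is contractible for $A:\Ty_j$.
\end{example}

\subsection{Structures as diagrams}
Let $\mathcal D$ be a locally cartesian closed $\infty$-category with maps $p_\ell:\Tm_\ell\to\Ty_\ell$. Sorts are interpreted using finite limits and dependent products along pullbacks of the $p_\ell$. A \emph{$\TT$-structure} on this family consists of a map for each operation and a homotopy for each equation \eqref{eq:beta}, such that each $\inn$ is an equivalence. It contains no further coherences. This is the usual way of reading a signature in higher categories~\cite[\S2]{Uem22}.

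We record such a structure in a finite simplicial set $K$ with \emph{marks}. We start from the edges $p_\ell$ and go through the signature, performing steps of three kinds:
\begin{enumerate}[label=(\alph*)]
\item adjoin and mark a terminal vertex, a pullback square, or a dependent product along a pullback of some $p_\ell$;
\item adjoin a composite, an inverse of a marked edge, or the cells provided by the universal property of a marked diagram;
\item adjoin cells for an operation or an equation, marking the edges $\inn$ as equivalences.
\end{enumerate}
Steps (a) and (b) evaluate the expressions that occur in the signature. They range over contractible spaces of choices. Thus, a family with a $\TT$-structure is the same as a functor $K\to\mathcal D$ that respects the marks.

\subsection{Models in 2LTT}
Recall from \cite[\S5.2]{Kra} that an $\infty$-category is a semi-Segal type in which each object has an \emph{identity}, that is, an idempotent equivalence. Kraus proves that having identities is a proposition. We present presheaves as right fibrations, the variant that \cite[\S5.5]{Kra} attributes to Sattler. Below, $K^\op$ is regarded as a strict semisimplicial set, with its degenerate simplices included.

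\begin{definition}[$\TT$-model]\label{def:model}
A \emph{$\TT$-model} consists of:
\begin{enumerate}[label=(\roman*)]
\item an $\infty$-category $\CC$ with a chosen terminal object $\bullet$;
\item a right fibration $E\twoheadrightarrow\CC\times K^\op$ on which a pair of an identity and a degenerate edge acts as an equivalence;
\item for each level $\ell$, a context extension structure $\triangleright$ for the presheaves $\Ty_\ell$ and $\Tm_\ell$ obtained by restricting $E$, as in \cite[\S5.6]{Kra}.
\end{enumerate}
We require the marks to be respected. For every context $\Gamma$, marked edges are equivalences at $\Gamma$, and marked cones are limits at $\Gamma$. For a marked product of $Y$ along a pullback of $p_\ell$, the fibre of the product over $b$ at $\Gamma$ is equivalent, by evaluation, to the fibre of $Y$ over the generic element in the context extended by $b$.

A \emph{morphism} consists of compatible semisimplicial maps on $\CC$ and $E$, over $K^\op$, that send identities to equivalences. It comes with equalities stating that $\bullet$ and the chosen context extensions are preserved.
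\end{definition}

A $\TT$-model is thus an $\infty$-CwF with a $\TT$-structure on its presheaves. The set-valued $\TT$-models are the ordinary CwF's with the operations and equations of $\TT$. For the underlying CwF this is \cite[\S7.1]{Kra}, and $E$ is then a commutative diagram of presheaves of sets. In particular, $S$ is a $\TT$-model.

\subsection{Models in spaces}
Definition~\ref{def:model} can be read in spaces. It then differs from the notion of Nguyen and Uemura only in having a separate space of contexts. A \emph{natural model} is an $\infty$-category $\CC$ with a terminal object and a functor $K\to\Psh(\CC)$ that respects the marks and makes each $p_\ell$ representable. A morphism is a functor together with a transformation of $K$-diagrams over it, preserving the terminal object and context extension. These are the models of the $\infty$-type theory presented by $K$. There is an initial one, and its contexts are closed under finite products~\cite[\S4]{NU}.

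\begin{lemma}\label{lem:complete}
Each $\TT$-model $M$ in spaces has an associated natural model $\widehat M$, and the map $\Hom(S,M)\to\Hom(\widehat S,\widehat M)$ is an equivalence.
\end{lemma}
\begin{proof}
Semi-Segal spaces with identities, with the maps that preserve identities, are equivalent to Segal spaces~\cite{Hau}. A Segal space is the same as an $\infty$-category $\widehat\CC$ with a $\pi_0$-surjective map from a space $\Con$ to its core~\cite{AF}. Right fibrations over it are presheaves on $\widehat\CC$~\cite{Ras}. If $K$ is a simplex, the total space of a fibration as in (ii) inherits identities, so these results identify such fibrations with functors $K\to\Psh(\widehat\CC)$. Both notions are local in $K$, so the same holds for every $K$. This defines $\widehat M$.

It follows that a morphism $S\to M$ is a morphism $\widehat S\to\widehat M$ together with a lift of its object part to a map $\Con_S\to\Con_M$ that is compatible with $\bullet$ and $\triangleright$. Each context of $S$ is either $\bullet$ or, in a unique way, of the form $\Gamma\triangleright A$. The value of the lift on this context and the corresponding compatibility form a contractible pair. By induction on the length of contexts, the space of lifts is contractible.
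\end{proof}

\begin{takeaway}
\textbf{Section summary.} A type former on an $\infty$-CwF is a finite diagram of presheaves, with one homotopy for each computation rule. In spaces, it suffices to show that the syntax is the initial natural model.
\end{takeaway}

\section{An Impredicative Host for Presheaves}\label{sec:host}

\subsection{Sets as modest assemblies}
Let $\kappa$ be inaccessible. On the power set $\mathcal A$ of $V_\kappa$, define
\[ a\cdot b=\{x\mid (e,x)\in a\text{ for some }e\subseteq b\text{ with }|e|<\kappa\}. \]
Call a function $\mathcal A^n\to\mathcal A$ \emph{continuous} if each of its values is the union of its values on subsets of the arguments of size less than $\kappa$. Since $\kappa$ is regular, the usual arguments for the graph model~\cite{Sco} apply. Application is continuous, continuous functions compose, and each of them is represented by its graph. Hence $\mathcal A$ is a combinatory algebra.

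Recall that an \emph{assembly} is a set whose elements have non-empty sets of realisers in $\mathcal A$. It is \emph{modest} if these sets are disjoint. For $Y\in V_\kappa$, let $\underline Y$ be the modest assembly in which $y$ has the single realiser $\{y\}$.

\begin{lemma}\label{lem:flat}
The functor $Y\mapsto\underline Y$ is fully faithful and preserves finite limits, finite sums, and dependent products.
\end{lemma}
\begin{proof}
Consider any function from $\underline Y$ to an assembly, and choose realisers $a_y$ of its values. The function is tracked by the continuous map $b\mapsto\bigcup_{y\in b\cap Y}a_y$. Thus the functor is fully faithful. Moreover, each of the constructions has the expected underlying set when it is performed in assemblies. It remains to compute the singleton realiser of an element from the realiser that the construction gives it.

In the dependent product of $Z\to Y\to X$, an element $(x,s)$ is realised by $\{x\}$ together with some $a$ such that $a\cdot\{y\}=\{s\,y\}$ for all $y\in Y_x$. The map
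\[ (b,a)\mapsto\{(x,s)\mid x\in b,\text{ and }s\,y\in a\cdot\{y\}\text{ for all }y\in Y_x\} \]
is continuous because $|Y_x|<\kappa$, and it sends this realiser to $\{(x,s)\}$. For finite limits and sums, one similarly collects finitely many components.
\end{proof}

Assemblies model extensional type theory with W-types and universes $\VV_0,\dots,\VV_{N+1}$. Here $\VV_0$ consists of the partial equivalence relations on $\mathcal A$. It classifies families of modest assemblies and is closed under products over arbitrary assemblies. For $\ell>0$, the universe $\VV_\ell$ consists of the assemblies in $V_{\kappa_\ell}$, for inaccessibles $\kappa<\kappa_1<\dots<\kappa_{N+1}$. All classification and closure properties are meant up to isomorphism.

\subsection{Cubical presheaves in assemblies}\label{subsec:cubical}
Let $\DD\in V_\kappa$ be a category with finite products and an object $\II$. Assume that $\II$ has connections and two end-points, which remain distinct after restriction to any object. Consider internal presheaves on $\underline\DD$ in assemblies. They model extensional type theory, whose equality we write as $\equiv$. Let $\Cof$ be the presheaf of decidable sieves. A \emph{fibration} is a family with a composition structure for $\II$ and $\Cof$, in the sense of \cite{CCHM,OP}.

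The hom-assemblies of $\underline\DD$ are modest and have decidable equality. The construction of Uemura~\cite[\S\S2--4]{Uem18} therefore applies. He states it for $\VV_0$; for the predicative universes it is the same construction, due to \cite{LOPS}. We use the following facts.
\begin{enumerate}[label=(H\arabic*)]
\item Fibrations are closed under $1$, $\Sigma$, $\Pi$, path types and identity types, and function extensionality holds. Path types are equivalent to identity types; we write them as $=$.
\item There are fibrant univalent universes $\UU_\ell$ that classify the fibrations with $\VV_\ell$-small fibres, and $\UU_\ell$ is $\VV_{\ell+1}$-small. Each $\UU_\ell$ is closed under the constructions of (H1), and $\UU_0$ is closed under $\Pi$ over every fibration.
\item $\Cof$ is $\VV_0$-small and closed under dependent conjunction, and logically equivalent elements of $\Cof$ are strictly equal. A family is a contractible fibration exactly if it has an \emph{extension operation}. Such an operation extends each element defined under some $\phi:\Cof$ to a total element.
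\item There are W-types~\cite[Thm.~3.12]{SU}, and hence indexed W-types. They are cut out of W-types of assemblies, so they are $\VV_\ell$-small if their data is.
\end{enumerate}
Let $\GG$ be the fibration category of fibrant objects. Its localisation $L\GG$ at the homotopy equivalences is locally cartesian closed. The functor $\GG\to L\GG$ preserves pullbacks along fibrations, and dependent products of fibrations along fibrations~\cite{Kap}, \cite[\S7.6]{Cis}.

\subsection{The embedding}

\begin{proposition}\label{prop:embed}
Let $\CC$ be a small $\infty$-category with finite products, and let a small set of objects of $\Psh(\CC)$ be given. There is a full subcategory $\mathcal P\subseteq\Psh(\CC)$ that contains these objects and the representables and is closed under finite limits and dependent products, with the following property. For suitable $\DD$ and $\kappa$, there is a fully faithful functor $\mathcal P\to L\GG$ that preserves finite limits and dependent products. It sends each map, up to equivalence, to a fibration between $\VV_0$-small objects.
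\end{proposition}
\begin{proof}
Present $\CC$ by a simplicial category, and let $\EE$ be the topos of simplicial presheaves on it, with the injective model structure. This model structure is simplicial and right proper, and its cofibrations are the monomorphisms. Dependent products of fibrations along fibrations present those of $\Psh(\CC)$~\cite{Shu}. Choose a small full subcategory $\EE_0$ of fibrant objects that contains $1$ and representatives of the required objects. Let it be closed under pullbacks along fibrations, under these dependent products, and under the fibrewise path objects formed with $\Delta^1$.

We will use one observation twice. Suppose that a fully faithful functor between fibration categories of this kind preserves fibrations and the listed structure. Then it induces a fully faithful functor of localisations that preserves finite limits and dependent products. Indeed, the components of a mapping space are homotopy classes of maps. Its higher homotopy groups at $f:X\to Y$ are fibrewise homotopy classes of sections of the iterated loop fibrations of $f$ over $X$. Both are preserved bijectively. In particular, $\mathcal P:=L\EE_0$ is a full subcategory of $\Psh(\CC)$ with the required closure properties.

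Any two objects of $\CC$ receive maps from a common object. Hence a product of two non-initial objects of $\EE$ is non-initial. Choose a small generating full subcategory $\DD\subseteq\EE$ of non-initial objects that contains $1$ and $\Delta^1$ and is closed under products. Put $\II=\Delta^1$, with $\min$ and $\max$ as connections. Its end-points are distinct on every non-initial object.

By Giraud's theorem, the restricted Yoneda functor $\nu$ from $\EE$ to presheaves of sets on $\DD$ is fully faithful and has a left exact left adjoint $a$. Thus $\nu$ preserves limits and dependent products. It sends $\Delta^1$ to $\II$ and so preserves path objects.

Let $m$ be a monomorphism of presheaves on $\DD$, and let $\delta:1\to\II$ be an end-point. Then $a$ sends the pushout product of $m$ and $\delta$ to the pushout product of the monomorphism $a(m)$ and $\delta$, which is a trivial cofibration. If $p$ is a fibration in $\EE$, then $\nu(p)$ therefore lifts against all these pushout products. For each end-point, we solve the lifting problem that is indexed by the presheaf of all open boxes. This gives $\nu(p)$ a composition structure with respect to all sieves.

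Now choose $\kappa$ so that $\DD$ and the presheaves in $\nu(\EE_0)$ lie in $V_\kappa$, and apply Lemma~\ref{lem:flat} pointwise. The presheaf of sieves, dependent products of presheaves, and the type of composition structures are all built from $1+1$ by finite limits and dependent products. They are therefore preserved, and the presheaf of sieves becomes $\Cof$. We obtain a fully faithful functor $\EE_0\to\GG$ with modest values, and the observation applies to it.
\end{proof}

\begin{takeaway}
\textbf{Section summary.} Every small part of a presheaf $\infty$-topos over a category with finite products embeds in a model of univalent type theory with an impredicative universe. It even lands inside that universe.
\end{takeaway}

\section{Strictification and Initiality in Spaces}\label{sec:strict}

\subsection{Weak and strict structures}
Let $\FF$ be a family of fibrations in $\GG$. Reading $\TT$ as an iterated $\Sigma$-type, with path types for the equations, gives a fibrant type. We call its global elements \emph{weak structures} on $\FF$. A weak structure is \emph{strict} if each $\inn$ is an isomorphism with the declared inverse, and each path \eqref{eq:beta} is constant.

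Sorts denote fibrations, and the functor $\GG\to L\GG$ preserves the constructions used to form them. An operation is a section of a fibration, and an equation is a section of a fibration of paths. Sections up to fibrewise homotopy agree with homotopy classes of sections in $L\GG$. By induction on the signature, each weak structure therefore represents a $\TT$-structure on $\FF$ in $L\GG$, and each $\TT$-structure is equivalent to one of this form. Weak structures that are connected by a path represent equivalent $\TT$-structures.

\begin{proposition}\label{prop:strict}
Let $D_\ell$ be a $\VV_{\ell+1}$-small fibration over $\UU_\ell$, for each $\ell\leq N$. Consider the family
\begin{equation}\label{eq:good}
\Ty_\ell:\equiv\Sigma(X:\UU_\ell).\,D_\ell\,X,\qquad \Tm_\ell(X,d):\equiv X.
\end{equation}
Each weak structure on this family is connected by a path to a strict one.
\end{proposition}
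\begin{proof}
By (H2) and induction on sorts, a sort of size at most $\ell$ denotes a fibration that is isomorphic to a family in $\UU_\ell$. The first case of \eqref{eq:size} uses the impredicativity of $\UU_0$.

We treat the items in order. When we replace an item along a path, we transport the later items along that path and leave the earlier ones unchanged. We work in the context of the parameters of the current item. A postulate needs no change.

\smallskip\noindent\emph{Negative type formers.}
Choose $X:\UU_\ell$ and an isomorphism $e:G\cong X$. By univalence, $\Sigma(X':\UU_\ell).\,G\simeq X'$ is contractible with centre $(X,e)$. Hence
\[ D_\ell\,X\to\Sigma(t:\Ty_\ell).\,G\simeq\Tm_\ell\,t,\qquad d\mapsto((X,d),e) \]
is an equivalence. The given pair $(t,\inn)$ is equal to one in its image, and such a pair is strict.

\smallskip\noindent\emph{Inductive families: a new carrier.}
The $\Pi$-types declared earlier are already strict, so we may identify their terms with functions. Let $t\,i\equiv(X\,i,d\,i)$ and $c$ be given. Using (H4), define a family $Z$ over $\Sigma(i:I).\,X\,i$ inductively. An element of $Z(i,x)$ is a pair $(\phi,u)$, where $\phi:\Cof$ and where $u$, under the assumption $\phi$, provides
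\begin{gather*}
a:A,\qquad w:(b:B\,a)\to X(j\,a\,b),\qquad z:(b:B\,a)\to Z(j\,a\,b,w\,b)\\
\text{such that }(r\,a,c(a,w))\equiv(i,x).
\end{gather*}
If there are several constructors, $u$ also says which one is meant. The family $Z$ is $\VV_\ell$-small because $I$, $A$, $B$, $X$ and $\Cof$ are.

It also has an extension operation. Suppose that $(\phi,u)$ is only defined under $\psi:\Cof$. Take the dependent conjunction of $\psi$ and $\phi$, with the same data $u$. Where $\psi$ holds, this is strictly the given element. By (H3), $Z$ is a contractible fibration. Therefore
\[ \widetilde X\,i:\equiv\Sigma(x:X\,i).\,Z(i,x) \]
can be regarded as a family in $\UU_\ell$, and the projection $\rho:\widetilde X\,i\to X\,i$ is an equivalence.

For $\widetilde w:(b:B\,a)\to\widetilde X(j\,a\,b)$, define
\[ \widetilde c(a,\widetilde w):\equiv\bigl(c(a,\rho\circ\widetilde w),(\top,u)\bigr), \]
where $u$ provides $a$ and the two components of $\widetilde w$. Conversely, wherever $\phi$ holds, an element $(x,(\phi,u))$ is strictly equal to $\widetilde c(a,\widetilde w)$ for the $a$ and $\widetilde w$ that $u$ provides.

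The equivalence $\rho$ commutes with the constructors, so univalence gives a path $(X,c)=(\widetilde X,\widetilde c)$. We transport $d$ and the eliminators along this path. From now on, the carrier is $\widetilde X$ and the constructor is $\widetilde c$.

\smallskip\noindent\emph{Inductive families: new eliminators.}
Work in the context of a motive and a method $m$, and let $(s,\beta)$ be the output of the eliminator. By recursion on $Z$, we define for each $\widetilde x\equiv(x,(\phi,u))$ in $\widetilde X\,i$ a pair
\[ (s'\,\widetilde x,\ h\,\widetilde x)\ :\ \Sigma(y:Y(i,\widetilde x)).\,y=s\,\widetilde x. \]
Under $\phi$ we have $\widetilde x\equiv\widetilde c(a,\widetilde w)$, and the recursion provides $s'\circ\widetilde w$ and $h\circ\widetilde w$. The latter induces a path
\[ q:m(a,\widetilde w,s'\circ\widetilde w)=m(a,\widetilde w,s\circ\widetilde w). \]
So we have the element
\begin{equation}\label{eq:partial}
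\bigl(m(a,\widetilde w,s'\circ\widetilde w),\ q\cdot\beta(a,\widetilde w)^{-1}\bigr)
\end{equation}
under $\phi$. The target is a contractible fibration, and we define the pair by extending \eqref{eq:partial}.

For $\widetilde x\equiv\widetilde c(a,\widetilde w)$ we have $\phi\equiv\top$, so the pair is strictly equal to \eqref{eq:partial}. Its first component shows that $s'$ satisfies \eqref{eq:beta} strictly. Its second component gives
\[ h(\widetilde c(a,\widetilde w))\cdot\beta(a,\widetilde w)=q. \]
These equalities are exactly what is needed to extend the homotopy $h$ to a path $(s',\mathsf{refl})=(s,\beta)$. Abstracting over the motive and the method, we obtain a path from the given eliminator to a strict one.
\end{proof}

\subsection{The initial model}

\begin{theorem}\label{thm:spaces}
For every signature $\TT$, the syntax $S$ is initial among $\TT$-models in spaces.
\end{theorem}
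\begin{proof}
Let $\mathcal I$ be the initial natural model and $\CC$ its $\infty$-category of contexts. Apply Proposition~\ref{prop:embed} to $\CC$ and the objects of the $K$-diagram of $\mathcal I$. We obtain a $\TT$-structure in $L\GG$ on a family $\FF=(\Ty_\ell,\Tm_\ell)_\ell$ of $\VV_0$-small fibrations. We identify $\CC$ with a replete full subcategory of $L\GG$. Since the embedding is fully faithful, we recover $\mathcal I$ by restricting to $\CC$ the presheaves that this diagram represents. The same is true of any equivalent diagram.

Let $\FF'=(\Ty'_\ell,\Tm'_\ell)_\ell$ be the family \eqref{eq:good} for
\[ D_\ell\,X:\equiv\Sigma(A:\Ty_\ell).\,\Tm_\ell\,A\simeq X. \]
By univalence, the projection $\Ty'_\ell\to\Ty_\ell$ is an equivalence. By construction, it is covered by a fibrewise equivalence of terms. So $\FF$ and $\FF'$ are equivalent in $L\GG$, and we can transfer the $\TT$-structure to $\FF'$. By Proposition~\ref{prop:strict}, we may assume that it is represented by a strict structure. Carrying out the steps (a)--(c) strictly then gives a commutative diagram $Y:K\to\GG$, whose image in $L\GG$ is our diagram.

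The strict structure also makes $\GG$ an ordinary CwF with the operations and equations of $\TT$. Its types in context $X$ are the maps $X\to\Ty'_\ell$, its terms are their lifts to $\Tm'_\ell$, and context extension is given by chosen pullbacks. The syntax has a strict morphism into this CwF. It consists of a functor $F$ on contexts and of maps
\[ S(v)(\Gamma)\to\GG(F\Gamma,Y v), \]
natural in the context $\Gamma$ and in the vertex $v$ of $K$. Here $S(v)$ is the presheaf that the syntax assigns to $v$.

We compose these maps with $\GG\to L\GG$. The terminal object and context extensions are still preserved, since the latter are pullbacks of fibrations. Induction on $\Gamma$ then shows that $F\Gamma$ lies in $\CC$. We have thus constructed a morphism $f:\widehat S\to\mathcal I$.

Let $g:\mathcal I\to\widehat S$ be the unique morphism. Then $fg$ is the identity because $\mathcal I$ is initial. By Lemma~\ref{lem:complete}, $\Hom(\widehat S,\widehat S)$ is equivalent to $\Hom(S,S)$, which is a point, so $gf$ is the identity as well. Hence $\widehat S$ is the initial natural model, and Lemma~\ref{lem:complete} gives the claim.
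\end{proof}

\begin{takeaway}
\textbf{Section summary.} If each code is paired with an equivalent type of the host, all computation rules can be made strict without changing the homotopy type of the model. The syntax is therefore initial in spaces. The argument does not use normalisation.
\end{takeaway}

\section{From Spaces to Two-Level Type Theory}\label{sec:internal}

\subsection{Models as diagrams on a direct category}
A \emph{sketch} consists of a direct category $\JJ$ with finite slices and a set $\mathcal J$ of inclusions $A\subseteq B$ of finite presheaves on $\JJ$, both given primitive recursively. For a diagram $M$ on $\JJ^\op$, write $M^A$ for the type of natural transformations $A\to M$. A \emph{model} of the sketch in 2LTT is a Reedy fibrant $M$ such that $M^B\to M^A$ is an equivalence for each inclusion in $\mathcal J$. Morphisms are strict natural transformations, which form a fibrant type by (A2). Models in spaces and in sets are defined analogously.

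\begin{lemma}\label{lem:sketch}
There is a sketch whose models and morphisms, in 2LTT as well as in spaces and sets, are those of Definition~\ref{def:model}.
\end{lemma}
\begin{proof}
Let $\JJ$ have an object for the $n$-simplices of $\CC$, and one for the simplices of $E$ over each simplex of $K^\op$, with the evident faces.

A chosen element of a type is the same as a family over that type with contractible total type. A map of such families is the same as an equality stating that the choice is preserved. We therefore add further objects to $\JJ$, which we call \emph{witnesses}. One lies over an object of $\CC$, for $\bullet$. For each level, one lies over the finite configuration $(\Gamma,A,\Gamma\triangleright A,\mathsf p,\mathsf q)$. One lies over a triangle with three equal edges, for identities.

Every remaining requirement says that a finite configuration of cells has a contractible type of completions to a larger one, and so is given by an inclusion $A\subseteq B$. This is clear for the horn conditions and for the unique existence of witnesses. The other conditions concern witnessed identities, terminal objects and extensions, and the marks. There are finitely many of them, and each says that a map between fibres is an equivalence. The map is defined by finitely many unique fillers, so its graph is a finite configuration. Any equality of cells that occurs in this description is replaced by a cell over a witnessed identity.

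Finally, identity witnesses add no data. By \cite[\S5.2]{Kra}, the type of idempotent equivalences on an object is contractible once identities exist. It is a subtype of the type of idempotents. Thus choosing the witnesses is a proposition, and a map preserves them exactly if it sends identities to equivalences.
\end{proof}

We fix this sketch. Starting from $S_0=\emptyset$, we repeatedly form a pushout along $A\to B$ or along $B\sqcup_AB\to B$, for inclusions in $\mathcal J$. We choose the order so that every attaching map is eventually treated. This gives a primitive recursive sequence
\[ S_0\to S_1\to S_2\to\cdots \]
of finite presheaves. Its colimit is the initial model in sets, which is the syntax $S$.

\subsection{Certificates}
Let $\Delta_+$ be the semisimplex category. For a presheaf $A$ on $\JJ$ and a semisimplicial set $Q$, write $A\boxtimes Q$ for their external product, a presheaf on $\JJ\times\Delta_+$. Write $\cst\,A$ for the presheaf that is $A$ in each degree. The \emph{elementary} inclusions are the pushout products, with respect to $\boxtimes$, of
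\begin{enumerate}[label=(E\arabic*)]
\item an inclusion $A\subseteq B$ in $\mathcal J$ with a boundary $\partial\Delta^n\subseteq\Delta^n$, for $n\geq0$;
\item the boundary $\partial d\subseteq d$ of a representable presheaf on $\JJ$ with a horn $\Lambda^n_i\subseteq\Delta^n$, for $n\geq1$ and $0\leq i\leq n$.
\end{enumerate}

\begin{definition}[certificate]
A \emph{certificate} for $k$ consists of
\begin{itemize}
\item a number $m>k$;
\item a presheaf $R$, together with a construction of $R$ from $\emptyset$ by finitely many pushouts of elementary inclusions;
\item maps $s:S_k\to R_0$ and $r:R\to\cst\,S_m$ such that $r_0s$ is the transition map $S_k\to S_m$.
\end{itemize}
Here $R_0$ is the degree $0$ part of $R$. Being the code of a certificate is a primitive recursive property. We write $\varphi_\TT$ for the $\Pi^0_2$ sentence stating that every $k$ has a certificate.
\end{definition}

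\begin{proposition}\label{prop:true}
The sentence $\varphi_\TT$ is a theorem of ZFC with finitely many inaccessible cardinals.
\end{proposition}
\begin{proof}
Starting from $\emptyset$, attach elementary inclusions one at a time, so that the union $R^\infty$ of the finite stages lifts against all of them. The presheaf $\cst\,S$ also lifts against them. For (E1) this holds because $S$ is a model, and for (E2) because horns are connected. Thus there is a map $r:R^\infty\to\cst\,S$.

By (E2), the map from each $R^\infty(d)$ to its matching object is a Kan fibration of semisimplicial sets. A Kan fibration over a simplicial set admits degeneracies that make it a simplicial map~\cite[Thm.~2.1 and Addendum]{Ste}. By induction on $d$, we can therefore make $R^\infty$ a Reedy fibrant simplicial presheaf. By (E1), the maps $(R^\infty)^B\to(R^\infty)^A$ are trivial fibrations. So $R^\infty$ is a model in spaces.

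Theorem~\ref{thm:spaces} gives a morphism from $S$ to $R^\infty$. Every simplicial presheaf on a direct category is Reedy cofibrant, so this morphism is represented by a strict map. In degree $0$ we obtain $s:S\to R^\infty_0$. The composite $r_0s$ is an endomorphism of the initial model in sets, and hence the identity.

Since $S_k$ is finite, the composite $S_k\to S\to R^\infty_0$ lands in a finite stage $R$. Since $R$ is finite, the restriction of $r$ to it factors through some $\cst\,S_m$. The resulting map $S_k\to S_m$ agrees with the transition map after passing to $S$. It therefore does so after increasing $m$.
\end{proof}

\subsection{Using certificates internally}
We now work in 2LTT. A map is \emph{constant} if it factors through the unit type up to homotopy.

\begin{lemma}\label{lem:null}
Let $M$ be a model, and let $(m,R,s,r)$ be a certificate for $k$, coded by a strict number. Then $M^{S_m}\to M^{S_k}$ is constant.
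\end{lemma}
\begin{proof}
We may restrict to a finite sieve of $\JJ\times\Delta_+$ that contains all the data. Reedy fibrant replacement~\cite[\S4]{ACKS} gives a Reedy fibrant $M_\bullet$ and a levelwise equivalence $\eta:\cst\,M\to M_\bullet$. The functor $M_\bullet^{(-)}$ sends inclusions of finite presheaves to fibrations, and their pushouts to pullbacks. Moreover, $\eta$ induces equivalences
\[ M^A\simeq M_n^A\cong M_\bullet^{A\boxtimes\Delta^n}. \]

We claim that elementary inclusions are sent to equivalences. For $A\subseteq B$ in $\mathcal J$, the map $M_\bullet^{B\boxtimes Q}\to M_\bullet^{A\boxtimes Q}$ is an equivalence if $Q$ is a simplex. By induction on cells, it is one for each finite $Q$. Two-out-of-three gives the claim for (E1).

For any finite $A$, the face maps of the Reedy fibrant semisimplicial type $n\mapsto M_n^A$ are equivalences. A horn $\Lambda^n_i$ is obtained from a vertex by filling horns of lower dimension. By induction on $n$ and two-out-of-three, $M_\bullet^{A\boxtimes\Delta^n}\to M_\bullet^{A\boxtimes\Lambda^n_i}$ is therefore an equivalence. Applying this to $A=\partial d$ and $A=d$ gives the claim for (E2).

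It follows that $M_\bullet^R$ is contractible. Now consider
\[ M^{S_m}\longrightarrow M_\bullet^R\longrightarrow M_0^{S_k}, \]
where the first map sends $x$ to $\eta\circ\cst\,x\circ r$ and the second restricts along $s$. The composite is constant. It is also the map of the statement, followed by the equivalence $M^{S_k}\simeq M_0^{S_k}$.
\end{proof}

The $S_k$ are strict objects, whereas the syntax has to be fibrant. We run the same program in the fibrant layer and obtain diagrams of finite sets $\overline S_k$, for $k:\N$. Let $\overline S$ be their pointwise sequential colimit. Sequential colimits preserve sets and commute with finite limits~\cite{SDR}, so $\overline S$ is a set-valued model. We present all of these as Reedy fibrant diagrams, and the maps between them as morphisms. No coherence is involved in doing so, since the values are sets. Let $\iota:\sN\to\N$ be the canonical map.

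\begin{lemma}\label{lem:limit}
For a model $M$, the type $\Hom(\overline S,M)$ is the homotopy limit of the tower $\Hom(\overline S_k,M)$, $k:\N$. For $k:\sN$, we have $\Hom(\overline S_{\iota k},M)\simeq M^{S_k}$, compatibly with the transition maps.
\end{lemma}
\begin{proof}
Exhaust $\JJ$ by finite sieves, adding one object $d$ at a time. A morphism $X\to M$ on the larger sieve is a morphism $f$ on the smaller one, together with an element of
\[ \Pi(x:X\,d).\,M_d(f(\partial x)), \]
where $M_d$ is the fibre of $M\,d$ over its matching object. A product over a sequential colimit is the limit of the products, and $\Sigma$ commutes with limits of towers. A product over a strict finite set is equivalent to the product over its fibrant copy. By induction, both claims hold on each finite sieve. By (A2), the type of morphisms on $\JJ$ is the homotopy limit of these restrictions, and homotopy limits commute with each other.
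\end{proof}

\begin{proposition}\label{prop:internal}
In 2LTT, the sentence $\varphi_\TT$, stated for $\N$, implies that $\Hom(\overline S,M)$ is contractible for every model $M$.
\end{proposition}
\begin{proof}
We first recall that, for $X:\N\to\UU$, there is a map
\begin{equation}\label{eq:sharp}
\bigl(\Pi(n:\sN).\,X(\iota n)\bigr)\to\Pi(n:\N).\,X\,n
\end{equation}
(cf.~\cite{ANST}). The domain is fibrant by (A2), so we can use induction on $n:\N$, generalising over $X$. For zero we evaluate at zero, and for a successor we apply the hypothesis to $X\circ\mathsf{suc}$.

Consider the following statement about $k,m,e:\N$. If $e$ codes a certificate for $k$ with first component $m$, then $\Hom(\overline S_m,M)\to\Hom(\overline S_k,M)$ is constant. This statement is fibrant, so by \eqref{eq:sharp} it suffices to prove it for numbers in the image of $\iota$. Primitive recursive functions commute with $\iota$. Hence either the hypothesis is absurd, or $e$ comes from a strict certificate. In the second case, Lemmas~\ref{lem:null} and~\ref{lem:limit} apply.

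Given $\varphi_\TT$, we can search for the least certificate of each $k$. Iterating, we obtain $k_0<k_1<\cdots$ such that all transition maps between these stages are constant. This cofinal subtower is interleaved with a tower of unit types, so its limit is contractible. By Lemma~\ref{lem:limit}, so is $\Hom(\overline S,M)$.
\end{proof}

\subsection{Proving the arithmetical sentence}
The last step combines standard ingredients.

\begin{lemma}\label{lem:friedman}
Let $\varphi$ be a $\Pi^0_2$ theorem of ZFC with $n$ inaccessible cardinals. Then HoTT with propositional resizing proves $\varphi$.
\end{lemma}
\begin{proof}
First assume excluded middle. The cumulative hierarchy $\mathbb V_i$ of the $i$-th universe is then a model of ZF whose natural numbers are $\N$~\cite[\S10.5]{HoTT}. It is a transitive set in $\mathbb V_{i+1}$ that is closed under power sets and under images of arbitrary functions. The heights of $\mathbb V_0,\dots,\mathbb V_{n-1}$ are therefore inaccessible in the constructible universe of $\mathbb V_n$. That is a model of ZFC with the same arithmetic, so $\varphi$ holds.

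The hierarchy can be defined as a type of extensional well-founded graphs~\cite{JKNX}, and excluded middle makes propositional truncations and set quotients definable. So this argument only uses $\Sigma$, $\Pi$, identity types, $\N$, univalent universes, and excluded middle.

Now assume resizing only. Write $\varphi$ as $\forall k\,\exists e.\,f(k,e)=0$, with $f$ primitive recursive. Fix $k$ and let $P$ be the proposition $\exists e.\,f(k,e)=0$. The operator $Q\mapsto((Q\to P)\to P)$ is a Lawvere--Tierney topology. With resizing, it extends to an accessible lex modality $\bigcirc$. The modal types are closed under $\Sigma$, $\Pi$ and identity types, and their univalent universes are modal~\cite[\S3]{RSS}. Their natural numbers are $\bigcirc\N$, and their empty type is $P$. Modal propositions are stable under double negation relative to $P$, so excluded middle holds among them.

The first argument can thus be carried out in modal types. It yields, in the modal sense, an $e:\bigcirc\N$ at which the extension of $f(k,-)$ vanishes. Our goal $P$ is modal, so we may assume that we have such an $e$ and that it comes from $\N$. By left exactness we get $\bigcirc(f(k,e)=0)$, and hence $P$.
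\end{proof}

\begin{theorem}\label{thm:main}
Let $\TT$ be a signature. In 2LTT with propositional resizing, the syntax of $\TT$ is the initial $\TT$-model: for every $\TT$-model $M$, the type of morphisms from the syntax to $M$ is contractible. Instead of resizing, it suffices to assume the true $\Pi^0_2$ sentence $\varphi_\TT$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:true} and Lemma~\ref{lem:friedman}, resizing implies $\varphi_\TT$. By Lemma~\ref{lem:sketch} and Proposition~\ref{prop:internal}, $\varphi_\TT$ implies that $\overline S$ is the initial $\TT$-model. Being set-valued, $\overline S$ is then also initial among set-valued models. This is the universal property of the syntax QIIT, so the two agree.
\end{proof}

This answers three further questions from \cite[\S8]{Kra}.

\begin{corollary}
Under either hypothesis of Theorem~\ref{thm:main}, the initial $\TT$-model exists without any higher inductive-inductive type with infinitely many constructors. Its contexts, substitutions, types and terms form sets, so their fundamental groups are trivial. It has decidable equality exactly if the syntax does.
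\end{corollary}

\begin{takeaway}
\textbf{Section summary.} Initiality in spaces implies that certain finite certificates exist, and 2LTT can apply a certificate to any of its models. Their existence is a statement of arithmetic, which propositional resizing is strong enough to prove.
\end{takeaway}

\section{Open Problems and Future Directions}\label{sec:open}

The statement one would most like to have is Theorem~\ref{thm:main} with no additional axiom. We have not proved it. By Proposition~\ref{prop:internal}, what is missing is a predicative proof of $\varphi_\TT$, and no further question about infinite structures in 2LTT remains. For a predicative signature, one can hope to obtain such a proof from a constructive version of Proposition~\ref{prop:embed}. For an impredicative signature, we do not know whether a predicative host can suffice.

Our signatures are finite. The proof of Lemma~\ref{lem:friedman} uses more universes as the signature grows, so it does not treat an infinite hierarchy in a single derivation. We have also not considered strictly cumulative universes, or higher inductive types with judgmental computation rules.

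Finally, Proposition~\ref{prop:strict} reflects the universe structure of the host and so cannot reach a theory with $\mathsf U:\mathsf U$. In such a theory, a term that reduces to itself would give a loop in the initial model. It would be interesting to know for which inconsistent theories the initial $\infty$-CwF is still a set, and what its homotopy type is otherwise.

\end{document}
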